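\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title[Invariant subalgebras of $L(F)$]{An elementary proof of relative invariant subalgebra rigidity for Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam and Dudko proved that every von Neumann subalgebra of $L(F)$ normalized by $[F,F]$ is the algebra of a normal subgroup of Thompson's group $F$. We give a proof of about one page, using only the conditional expectation, Bessel's inequality and textbook facts about $F$. It needs no characters, ergodic theory, factoriality criterion or Galois correspondence. In a separate section we extend the argument to all micro-supported groups of homeomorphisms.
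\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be Thompson's group and let $F'=[F,F]$. All von Neumann subalgebras are unital.

\begin{theorem}[Amrutam--Dudko \cite{AD}]\label{thm:A}
Let $M\subseteq L(F)$ be a von Neumann subalgebra invariant under conjugation by $F'$. Then $M=L(N)$ for a normal subgroup $N$ of $F$.
\end{theorem}

A group $G$ has \emph{invariant subalgebra rigidity} (ISR) if every $G$-invariant von Neumann subalgebra of $L(G)$ is the algebra of a subgroup. The property was named by Amrutam and Jiang \cite{AJ}, following work of Kalantar and Panagopoulos \cite{KP}. The group has \emph{relative ISR} if invariance under any nontrivial normal subgroup suffices \cite{Am}. Every nontrivial normal subgroup of $F$ contains $F'$, so Theorem~\ref{thm:A} gives relative ISR for $F$.

\subsection*{Previous work}
The only proof of Theorem~\ref{thm:A} that I know of is the one in \cite{AD}. It has five parts.
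\begin{enumerate}
\item A limiting argument at the endpoints of $[0,1]$ shows that the expectation onto $L(F')$ preserves $M$.
\item The essential freeness theorem of Dudko and Medynets \cite{DM} and a Rokhlin-type lemma of Suzuki show that $M\cap L(F')$ is a factor.
\item The classification of characters of $F'$ \cite{DM} and a theorem of Dudko and Jiang \cite[Theorem~3.3]{DJ} show that this factor is $\C$ or $L(F')$. The latter theorem relies on the structure theory of invariant subfactors of Chifan, Das and Sun \cite{CDS}.
\item A Galois correspondence handles the case $L(F')\subseteq M$.
\item A vanishing lemma \cite[Lemma~3.6]{Am} handles the other case.
\end{enumerate}

Two later developments are relevant. First, the nonamenability of $F$ has been announced \cite{OA}. With \cite[Theorem~3.3]{DJ} it makes part (2) unnecessary, but this is a much deeper input, and the other parts remain. Second, Amrutam, Klisse and Pagliero \cite{AKP} proved relative ISR for mixed identity-free groups; see also \cite{AGHJ}. This does not cover $F$. Indeed, if $a,b\in F$ are nontrivial and supported in $(0,\frac12)$ and $(\frac12,1)$ respectively, then $F$ satisfies the mixed identity $[[tat^{-1},b],[tbt^{-1},a]]=e$.

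\subsection*{What is new}
The new point is a direct proof that, if $M\ne\C$, only scalars in $L(F)$ commute with $M$ (Steps 2 and 3 in Section~\ref{sec:proof}). We place copies of one element of $M$ in infinitely many disjoint intervals, and use commutators with these copies to detect each Fourier coefficient. The theorem then follows in a few lines, and parts (1)--(4) are not needed. Of the five parts only the idea of (5) is kept, and it is proved in full in Step~1.

The argument uses so little about $F$ that it extends to all micro-supported groups (Theorem~\ref{thm:B} and Corollary~\ref{cor:C}). I have not found that result in the literature. It is not used in the proof of Theorem~\ref{thm:A}.

\subsection*{Borrowed ideas}
The strategy of locating the expectation $E(g)$ by means of centralizers, and proving $E(g)\in\C g$, is from \cite{AJ}. Lemma~\ref{lem:loc} is the usual infinite conjugacy class argument. Lemma~\ref{lem:E} is standard when $g$ normalizes $M$; compare \cite{KP,CDS}. Step~1 is a direct form of the orthogonality argument in \cite{DM}, \cite[Lemma~2.7]{DJ} and \cite[Lemma~3.6]{Am}. Compression of supports is also the basic dynamical tool of \cite{DM,AD}.

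\section{Notation and two lemmas}

\subsection*{The algebra}
We identify group elements with their unitaries in $L(F)$. They form an orthonormal basis for the inner product $\langle x,y\rangle=\tau(y^*x)$, where $\tau$ is the canonical trace. For a subgroup $K$, the algebra $L(K)$ consists of those $x$ whose coefficients $\langle x,g\rangle$ vanish for $g\notin K$. So if $K_1\cap K_2=\{e\}$, the trace-zero elements of $L(K_1)$ are orthogonal to $L(K_2)$. We use Bessel's inequality in the following form: \emph{a bounded sequence of pairwise orthogonal vectors tends weakly to $0$.}

Let $E\colon L(F)\to M$ be the trace-preserving conditional expectation. It is an $M$-bimodule map of norm one, and it is the orthogonal projection onto $M$. In particular $E(hxh^{-1})=hE(x)h^{-1}$ whenever $h$ normalizes $M$.

\subsection*{The group}
The group $F$ acts faithfully on $X=(0,1)$ by increasing homeomorphisms. Put $\supp g=\{t\in X:gt\ne t\}$. For a subgroup $K$ and a set $A\subseteq X$, put
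\[
K_A=\{g\in K:\supp g\subseteq A\}.
\]
We use two standard facts \cite[Theorems 4.1 and 4.5, Lemma 4.2]{CFP}.
\begin{itemize}
\item[(F1)] $F'$ is a nontrivial simple group. It consists of the elements of $F$ supported in compact subintervals of $X$.
\item[(F2)] For every compact interval $I\subset X$ and every nonempty open $U\subseteq X$, there is $h\in F'$ with $hI\subseteq U$.
\end{itemize}
It follows that $F'_U$ is nontrivial for every nonempty open $U$. It is then infinite, because a nontrivial increasing homeomorphism has infinite order.

\begin{lemma}\label{lem:loc}
Let $U\subseteq X$ be open. If $g\in F$ moves a point of $U$, then $g$ has infinitely many conjugates under $F'_U$. Consequently, any $y\in L(F)$ that commutes with $F'_U$ lies in $L(F_{X\setminus U})$.
\end{lemma}

\begin{proof}
Choose a nonempty open $V\subseteq U$ with $gV\cap V=\emptyset$. For $h\in F'_V$, the conjugate $hgh^{-1}$ agrees with $gh^{-1}$ on $V$, so these conjugates are distinct. The coefficients of $y$ are square-summable and constant on these conjugates, so $\langle y,g\rangle=0$.
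\end{proof}

\begin{lemma}\label{lem:E}
For every $g\in F$, the element $g^{-1}E(g)$ commutes with $M\cap g^{-1}Mg$.
\end{lemma}

\begin{proof}
If $m$ and $gmg^{-1}$ lie in $M$, then $E(g)m=E(gm)=E(gmg^{-1}g)=gmg^{-1}E(g)$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

Let $S=\{g\in F:E(g)\ne0\}$. For $x\in M$ we have $\langle x,g\rangle=\langle x,E(g)\rangle$, so the coefficients of $x$ vanish outside $S$. If $S=\{e\}$, then $M=\C=L(\{e\})$. Assume from now on that $S\neq\{e\}$.

\step{1}{$S$ contains an element $a\in F'\setminus\{e\}$.}

Take $g\in S\setminus\{e\}$. By Lemma~\ref{lem:loc} it has distinct conjugates $g_n=h_ngh_n^{-1}$, $n\ge1$, with $h_n\in F'$. The elements
\[
z_n=g_n^{-1}E(g_n)=h_n\,g^{-1}E(g)\,h_n^{-1}
\]
have norm at most $1$, and $\langle z_n,1\rangle=\|E(g)\|_2^2>0$ for all $n$. By Bessel's inequality they are not pairwise orthogonal. So for some $i\ne j$,
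\[
0\ne\langle z_i,z_j\rangle
=\tau\bigl(E(g_j)^*\,g_jg_i^{-1}\,E(g_i)\bigr)
=\tau\bigl(E(g_j)^*\,E(g_jg_i^{-1})\,E(g_i)\bigr).
\]
Thus $a=g_jg_i^{-1}$ lies in $S\setminus\{e\}$. It lies in $F'$ because $g_i$ and $g_j$ both equal $g$ modulo $F'$.

\step{2}{The element $x=E(a)$ has an $F'$-conjugate in $M\cap L(F_U)$, for every nonempty open $U\subseteq X$.}

Let $I\subset X$ be a compact interval containing $\supp a$. The group $F'_{X\setminus I}$ commutes with $a$ and normalizes $M$, so it commutes with $x$. By Lemma~\ref{lem:loc}, $x\in L(F_I)$. Now apply (F2).

Note that $\|x\|\le1$, $\tau(x)=\tau(a)=0$, and $c:=\|x\|_2^2>0$.

\step{3}{Every $y\in L(F)$ that commutes with $M$ is a scalar.}

Let $g\in F\setminus\{e\}$ be arbitrary. We must show that $\tau(gy)=0$. Choose a nonempty open $V$ with $gV\cap V=\emptyset$, and pairwise disjoint nonempty open sets $V_1,V_2,\ldots\subseteq V$. Let $x_n\in M\cap L(F_{V_n})$ be a conjugate of $x$, and put
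\[
w_n=x_nx_n^*-x_n^*\,(gx_ng^{-1})\ \in\ L(F_{V_n\cup gV_n}).
\]
Then $w_ng=x_n(x_n^*g)-(x_n^*g)x_n$. Since $y$ commutes with $x_n$, the trace property gives
\begin{equation}\label{eq:zero}
\tau(gy\,w_n)=\tau(y\,w_ng)=0 .
\end{equation}

The elements $x_n\in L(F_{V_n})$ and $gx_ng^{-1}\in L(F_{gV_n})$ are orthogonal, because they have trace zero and $V_n\cap gV_n=\emptyset$. Hence $\tau(w_n)=c$. The sets $V_n\cup gV_n$ are pairwise disjoint, so the trace-zero elements $w_n-c$ are pairwise orthogonal. They are bounded, so they tend weakly to $0$. By \eqref{eq:zero},
\[
c\,\tau(gy)=-\tau\bigl(gy\,(w_n-c)\bigr)\longrightarrow0 .
\]
Therefore $\tau(gy)=0$.

\step{4}{Conclusion.}

Since $a$ normalizes $M$, Lemma~\ref{lem:E} and Step~3 show that $a^{-1}E(a)$ is a scalar. It is nonzero, so $a\in M$. Thus $F'\cap M$ is a nontrivial normal subgroup of $F'$, and (F1) gives $F'\subseteq M$.

Now let $g\in S$. As $F'$ is normal in $F$, we have $F'\subseteq M\cap g^{-1}Mg$. So $g^{-1}E(g)$ commutes with $F'$ by Lemma~\ref{lem:E}, and is a scalar by Lemma~\ref{lem:loc} with $U=X$. It is nonzero, so $g\in M$.

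Hence $S=F\cap M$. This is a subgroup, and the coefficients of elements of $M$ vanish outside it, so $M=L(S)$. Finally, $S$ is normal in $F$ because it contains $F'$. \qed

\section{An extension to micro-supported groups}

Let $G$ be a countable group of homeomorphisms of a Hausdorff space $X$. A subgroup $K$ is \emph{micro-supported on} an open set $\Omega$ if $K_U\ne\{e\}$ for every nonempty open $U\subseteq\Omega$. We write $[k,g]=kgk^{-1}g^{-1}$.

\begin{theorem}\label{thm:B}
Let $H$ be a normal subgroup of $G$ that is micro-supported on $X$. Then every $H$-invariant von Neumann subalgebra $M\subseteq L(G)$ equals $L(G\cap M)$.
\end{theorem}

The proof follows the same four steps, with substitutes for (F1) and (F2). We need three observations.

\begin{itemize}
\item[(a)] Suppose that $K$ is micro-supported on $\Omega$. Then $\Omega$ has no isolated points. So every nonempty open $U\subseteq\Omega$ contains infinitely many disjoint nonempty open sets, and $K_U$ is infinite. Hence Lemma~\ref{lem:loc} and its proof hold for open $U\subseteq\Omega$, with $G,K$ in place of $F,F'$. Lemma~\ref{lem:E} holds in any group.
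\item[(b)] Supports are open, so $G_A=\{e\}$ if $A$ has empty interior. In particular, if $U$ and $V$ are disjoint open sets, then $G_{\overline U\setminus U}=\{e\}$ and $G_{\overline U}\cap G_{\overline V}=\{e\}$.
\item[(c)] Suppose that $gU\cap U=\emptyset$ and $k,l\in G_U$. Then $[k,g]$ is the product of $k$ and an element supported in $gU$. So it agrees with $k$ on $U$, and $[l,[k,g]]=[l,k]$. This is the classical double commutator identity.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Define $E$ and $S$ as before, and let $\Omega=\bigcup_{g\in S}\supp g$. Then $S$ is invariant under conjugation by $H$, $S\subseteq G_\Omega$, and $M\subseteq L(G_\Omega)$. It suffices to prove $S\subseteq M$. Below, $U$ denotes an arbitrary nonempty open subset of $\Omega$.

\step{1$'$}{$S$ contains an element $a\in H_U\setminus\{e\}$.}

Suppose that $g\in S$ moves a point of $U$. Run Step~1 with $h_n\in H_U$, and conjugate the resulting element $g_jg_i^{-1}$ by $h_i^{-1}$. This gives $[k,g]\in S\setminus\{e\}$, where $k=h_i^{-1}h_j\in H_U$.

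After shrinking $U$, we may choose $g\in S$ with $gU\cap U=\emptyset$. By (c), the element $[k,g]$ just obtained also moves a point of $U$. Applying the previous paragraph to it gives $l\in H_U$ with $[l,[k,g]]\in S\setminus\{e\}$. By (c), this element is $[l,k]\in H_U$.

\step{2$'$}{$Q=M\cap L(G_{\overline U})$ contains an $x$ with $\|x\|\le1$, $\tau(x)=0$ and $\|x\|_2^2\ge2/9$.}

The nonscalar element $E(a)$ commutes with $H_{X\setminus\overline U}$, so it lies in $Q$ by Lemma~\ref{lem:loc}. Hence $Q$ contains a projection $p$ with $0<\tau(p)\le1/2$. The $H_U$-conjugates of $p$ lie in $Q$, and their supremum commutes with $H_U$. By Lemma~\ref{lem:loc} and (b), the supremum lies in $L(G_{\overline U\setminus U})=\C$, so it equals $1$.

If $\tau(p)\geq1/3$, let $q=p$. Otherwise, join the conjugates of $p$ one at a time, and let $q$ be the first join of trace at least $1/3$. Each conjugate adds at most $\tau(p)$ to the trace. In both cases $1/3\le\tau(q)\le2/3$, and we take $x=q-\tau(q)$.

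\step{3$'$}{Every $y\in L(G_\Omega)$ that commutes with $M$ is a scalar.}

Let $g\in G_\Omega\setminus\{e\}$. Repeat Step~3 with $V\subseteq\Omega$, and with $x_n\in M\cap L(G_{\overline{V_n}})$ given by Step~2$'$. Now $w_n\in L(G_{\overline{V_n\cup gV_n}})$, and both orthogonality statements remain true by (b). So $c_n=\tau(w_n)=\|x_n\|_2^2\ge2/9$, and
\[
c_n\,\tau(gy)=-\tau\bigl(gy\,(w_n-c_n)\bigr)\longrightarrow0 .
\]
Hence $\tau(gy)=0$.

\step{4$'$}{Conclusion.}

By Lemma~\ref{lem:E} and Step~3$'$, $S\cap H\subseteq M$. So by Step~1$'$ the normal subgroup $N=H\cap M$ of $H$ is micro-supported on $\Omega$.

Let $g\in S$. Since $g$ normalizes $H$ and preserves $\Omega$, the group $N_1=g^{-1}Ng$ is also normal in $H$ and micro-supported on $\Omega$. Given $U$, choose $b\in(N_1)_U\setminus\{e\}$. Lemma~\ref{lem:loc} gives $k\in N_U$ with $[k,b]\ne e$, and $[k,b]\in(N\cap N_1)_U$ by normality. Thus $N\cap N_1$ is micro-supported on $\Omega$. It is contained in $M\cap g^{-1}Mg$, so Lemmas~\ref{lem:E} and~\ref{lem:loc} give
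\[
g^{-1}E(g)\in L(G_{X\setminus\Omega})\cap L(G_\Omega)=\C .
\]
As $E(g)\ne0$, we conclude that $g\in M$.
\end{proof}

\begin{corollary}\label{cor:C}
If $G$ is micro-supported on $X$, then $G$ has ISR. If moreover every nonempty $G$-invariant open set is dense, then $G$ has relative ISR.
\end{corollary}

\begin{proof}
For the first claim take $H=G$ in Theorem~\ref{thm:B}. For the second, let $H$ be a nontrivial normal subgroup. The union of the supports of its elements is nonempty, open and invariant, hence dense. So every nonempty open set contains a nonempty open $U$ with $gU\cap U=\emptyset$ for some $g\in H$. By Lemma~\ref{lem:loc} there are noncommuting $k,l\in G_U$. By (c), $e\neq[l,k]=[l,[k,g]]\in H_U$. Thus $H$ is micro-supported on $X$, and Theorem~\ref{thm:B} applies.
\end{proof}

For example, countable weakly branch groups, including Grigorchuk's group, have relative ISR. So do topological full groups of minimal Cantor systems, and Thompson's groups $T$ and $V$. Previously known cases of the corollary include $F$ \cite{AD}, the mixed identity-free examples \cite{AKP}, and ISR for full groups of simple Bratteli diagrams \cite{DJ}.

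\end{document}
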